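\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Floc}{\mF_{\mathrm{loc}}}
\newcommand{\Fglob}{\mF_{\mathrm{glob}}}
\newcommand{\Fpos}{\mF_{+}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cl}[1]{\langle #1\rangle}
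\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Nonparametric density estimation in graphical models without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of a $\beta$-smooth density on $[0,1]^d$ that is Markov with respect to an undirected graph. If the density is strictly positive, the Hammersley--Clifford theorem reduces the effective dimension to the size $\omega$ of the largest clique. We prove a substitute for this theorem that allows for arbitrary zeros. It shows that, up to logarithmic factors, the Markov property alone yields the total variation rate
\[
n^{-\frac{\beta}{2\beta+\omega}}\vee n^{-\frac{\beta+c}{\beta+d}},\qquad c=\frac{d-\omega}{\chi^*},
\]
where $\chi^*$ is the fractional chromatic number of the graph. The first term is the minimax rate for all bipartite graphs and, in the Lipschitz case, for all planar and all perfect graphs. The second term cannot be removed: for balanced complete multipartite graphs, the bound is the minimax rate for every $\beta>0$. In general, the clique size does not control the rate at all. For any $\beta,\zeta>0$, we construct a triangle-free graph for which no estimator converges faster than $n^{-\zeta}$.
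\end{abstract}

\section{Introduction}

A $\beta$-smooth density in $d$ variables can be estimated in total variation with the rate $n^{-\beta/(2\beta+d)}$, which is very slow unless $d$ is small. Faster rates require structure, and the most common way to specify structure for a distribution is conditional independence. In an undirected graphical model, or Markov random field, each variable is independent of all others given its neighbors in a graph.

The usual analysis of these models goes through the Hammersley--Clifford theorem \cite{Besag,Lauritzen}. A strictly positive Markov density is a product of potentials, one for each clique. If no clique has more than $\omega$ vertices, one can then hope for the \emph{clique rate} $n^{-\beta/(2\beta+\omega)}$. Bos and Schmidt-Hieber \cite{BSH} use this factorization to treat graphical models as compositional functions, and the clique rate has since been obtained for several estimators \cite{VTA2,Kwon,Fan}. However, as stressed in \cite{BSH}, densities in machine learning applications are expected to vanish on large regions. For such densities the Hammersley--Clifford theorem is false \cite{Moussouris}. The best general result without positivity that we know of replaces $\omega$ by the so-called resilience of the graph \cite{VTA1}. For a square lattice with $d$ vertices, $\omega=2$, whereas the resilience is of order $\sqrt d$. This leaves open whether conditional independence by itself removes the curse of dimensionality.

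In this article we assume only the Markov property and smoothness of the joint density. Theorem \ref{T:generate} is a version of the Hammersley--Clifford theorem for arbitrary supports. It states that the restriction of a Markov density to a grid with $m^d$ points can be reconstructed, outside a fraction $\delta$ of the grid, from $O(m^\omega\delta^{1-\chi^*})$ of its values. Here $\chi^*$ is the fractional chromatic number. From this we derive in Theorem \ref{T:upper} a convergence rate for every graph and every $\beta>0$. Up to logarithmic factors, it is never slower than
\[
n^{-\frac{\beta}{2\beta+\omega}}\vee n^{-\frac1{\chi^*}}.
\]
The exponent is thus dimension-free for every family of graphs with bounded chromatic number. Lattices of any size have the minimax exponent of a bivariate density.

Zeros can nevertheless make the problem much harder. Theorem \ref{T:lower} constructs Markov densities that are supported on error-correcting codes and have far more degrees of freedom than any product of clique potentials. This gives a lower bound that matches Theorem \ref{T:upper} for balanced complete multipartite graphs, including a range of $\beta$ in which the clique rate is unattainable. It also gives triangle-free graphs with arbitrarily slow polynomial minimax rates (Theorem \ref{T:trianglefree}). For the same graphs, strictly positive densities can be estimated with the bivariate rate.

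Section \ref{S:model} introduces the model and translates the Markov property into a closure operation on finite grids. The main results are in Section \ref{S:main}. They are applied to specific graphs in Section \ref{S:examples}, and earlier work is discussed in Section \ref{S:lit}. The longer proofs are collected in Sections \ref{S:proofs} and \ref{S:proofsEx}.

\subsection{Notation}

Vectors are written in bold, $\bx_A=(x_v)_{v\in A}$, and $[m]=\{1,\ldots,m\}$. The Lebesgue measure is $\vol$, and $\mu$ denotes the uniform probability measure on whichever finite grid is under consideration. We set $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. The relation $a\lesssim b$ means that $a/b$ is bounded by a constant depending only on the graph, the smoothness $\beta$ and the radius $Q$ of the H\"older ball. If also $b\lesssim a$, we write $a\asymp b$.

Throughout, $G$ is a simple undirected graph with vertex set $V=[d]$, and $N(v)$ is the set of neighbors of $v$. A clique is a possibly empty set of pairwise adjacent vertices, and $\omega$ is the largest size of a clique. An independent set contains no two adjacent vertices. The fractional chromatic number $\chi^*$ is the minimum of $\sum_I\alpha_I$ over all weights $\alpha_I\geq0$ on the independent sets $I$ with
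\begin{equation}\label{eq.frac}
\sum_{I\ni v}\alpha_I=1\quad\text{for all }v\in V.
\end{equation}
It is at least $\omega$ and at most the ordinary chromatic number.

\section{Conversion into a combinatorial problem}\label{S:model}

We observe i.i.d.\ random vectors $\bX_1,\ldots,\bX_n$ with unknown density $f$ on $[0,1]^d$. The minimax risk over a class of densities $\mF$ is
\[
R_n(\mF):=\inf_{\wh f}\sup_{f\in\mF}\mathbb{E}_f\|\wh f-f\|_1 .
\]
Let $\ell$ be the largest integer strictly smaller than $\beta$. The H\"older ball $\mH_d^\beta(Q)$ consists of the functions on $[0,1]^d$ with
\[
\sum_{|\gamma|_1\leq \ell}\|\partial^\gamma f\|_\infty+\sum_{|\gamma|_1=\ell}\ \sup_{\bx\neq\by}\frac{|\partial^\gamma f(\bx)-\partial^\gamma f(\by)|}{|\bx-\by|_\infty^{\beta-\ell}}\leq Q.
\]
A random vector $\bX$ has the \emph{local Markov property} if, for each $v$, the variable $X_v$ is conditionally independent of the remaining variables given $\bX_{N(v)}$. It has the \emph{global Markov property} if $\bX_A$ and $\bX_B$ are conditionally independent given $\bX_{V\setminus(A\cup B)}$, whenever $A$ and $B$ are disjoint and not joined by an edge. The latter is equivalent to the usual definition by separating sets \cite{Lauritzen}. Denote the corresponding classes of densities in $\mH_d^\beta(Q)$ by
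\[
\Fglob(G,\beta,Q)\subseteq\Floc(G,\beta,Q).
\]
We omit the arguments when they are clear. Upper bounds are proved for the larger class and lower bounds for the smaller one.

Identify $\mathbf i\in[m]^d$ with the point $((i_v-1/2)/m)_{v\in V}$ of the unit cube. Once a vertex $v$ is specified, we split a point as $\bx=(a,\bz,\bw)$, where $a=x_v$, $\bz=\bx_{N(v)}$, and $\bw$ collects the other coordinates.

\begin{Definition}
A set $S\subseteq[m]^d$ is a \emph{Markov support} if, for all $v$ and $\bz$, the section $\{(a,\bw):(a,\bz,\bw)\in S\}$ is a product set $A_v(\bz)\times B_v(\bz)$. For an empty section, both factors are taken to be empty.

A set $D\subseteq[m]^d$ is \emph{closed} if, for every $v$,
\begin{equation}\label{eq.rule}
(a,\bz,\bw),\ (a',\bz,\bw),\ (a,\bz,\bw')\in D\quad\Longrightarrow\quad(a',\bz,\bw')\in D.
\end{equation}
The smallest closed set containing $T$ is denoted by $\cl T$.
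\end{Definition}

The closure of $T$ consists of points at which a Markov density can be computed from its values on $T$.

\begin{Lemma}\label{L:linear}
For $f\in\Floc$, the set $S=\{\bx\in[m]^d:f(\bx)>0\}$ is a Markov support. If $T\subseteq S$, then $\cl T\subseteq S$. Moreover, for $\bx\in\cl T$, the value $\log f(\bx)$ is a linear form in $(\log f(\by))_{\by\in T}$ whose coefficients can be chosen to depend only on $G$, $T$ and $\bx$.
\end{Lemma}

\begin{proof}
The density and its marginals are continuous. The local Markov property therefore implies that, for every $\bz$, $f(a,\bz,\bw)$ is a function of $a$ times a function of $\bw$. Hence $S$ is a Markov support, and in particular closed. Furthermore,
\[
f(a',\bz,\bw')f(a,\bz,\bw)=f(a',\bz,\bw)f(a,\bz,\bw').
\]
Fix a sequence of applications of \eqref{eq.rule} that generates $\cl T$ from $T$, and take logarithms in this identity at each step.
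\end{proof}

In this language, the classical argument behind the Hammersley--Clifford theorem reads as follows.

\begin{Lemma}\label{L:HC}
Let $D$ be closed and $\bx,\by\in[m]^d$. If $(\bx_C,\by_{V\setminus C})\in D$ for every clique $C$, then $\bx\in D$.
\end{Lemma}

\begin{proof}
We show $(\bx_U,\by_{V\setminus U})\in D$ for all $U\subseteq V$ by induction on $|U|$. If $U$ is not a clique, it contains two non-adjacent vertices $u,v$. Apply \eqref{eq.rule} at $v$ to the three points corresponding to $U\setminus\{u,v\}$, $U\setminus\{u\}$ and $U\setminus\{v\}$.
\end{proof}

Fixing $\by$ shows that the full grid is generated by at most $2^dm^\omega$ points. This explains the clique rate for positive densities. If $f$ has zeros, the points $(\bx_C,\by_{V\setminus C})$ may leave the support, and a single reference point $\by$ no longer suffices.

\section{Main results}\label{S:main}

The first result bounds the number of points that are needed to generate most of an arbitrary Markov support.

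\begin{Theorem}\label{T:generate}
There is a constant $C_1$, depending only on $d$, such that for every graph $G$ on $d$ vertices, every $m\geq1$, every Markov support $S\subseteq[m]^d$ and every $\delta\in(0,1]$, there exists $T\subseteq S$ with
\[
|T|\leq C_1\,m^{\omega}\,\delta^{1-\chi^*}\qquad\text{and}\qquad\mu\big(S\setminus\cl T\big)\leq\delta.
\]
\end{Theorem}

The power of $m$ is the same as for the full grid. The price for the zeros is the factor $\delta^{1-\chi^*}$, and Section \ref{S:multipartite} shows that its exponent cannot be improved in general.

The proof has two steps. The conditional distribution of $X_v$ given its neighbors can be read off from about $m/\delta$ sections of the density. Each section is Markov on $N(v)$, where the cliques are smaller, and this allows for an induction. The conditional distributions then determine the density up to one constant for each piece of the support that is connected by updates of independent sets. A projection inequality bounds the number of relevant pieces, and this is where $\chi^*$ enters.

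\subsection{Upper bounds}

Define
\begin{equation}\label{eq.rate}
c:=\frac{d-\omega}{\chi^*},\qquad \psi_n:=n^{-\frac{\beta}{2\beta+\omega}}\vee n^{-\frac{\beta+c}{\beta+d}}.
\end{equation}

\begin{Theorem}[Convergence rates]\label{T:upper}
For every graph $G$, all $\beta>0$, $Q\geq1$ and $n\geq3$,
\[
R_n\big(\Floc(G,\beta,Q)\big)\lesssim\psi_n\log^2(n).
\]
\end{Theorem}

Since $\beta+d=(\beta+\omega)+c\chi^*$, the ratio $(\beta+d)/(\beta+c)$ is a weighted average of $1+\omega/\beta$ and $\chi^*$. Consequently,
\begin{equation}\label{eq.dimfree}
\psi_n\leq n^{-\frac{\beta}{2\beta+\omega}}\vee n^{-\frac1{\chi^*}},
\end{equation}
and the exponents on the right do not involve $d$. The multiplicative constant in the theorem does depend on $d$.

The rate is attained by a minimum distance estimator. It requires an exhaustive search, and we make no claim of computational efficiency.

For comparison, let $\Fpos(G,\beta,Q)$ consist of the densities in $\Floc(G,\beta,Q)$ that are strictly positive on $(0,1)^d$. No uniform lower bound and no smoothness of the potentials is required.

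\begin{Proposition}\label{P:positive}
For every graph $G$, all $\beta>0$, $Q\geq1$ and $n\geq3$,
\[
R_n\big(\Fpos(G,\beta,Q)\big)\lesssim\Big(\frac{\log n}{n}\Big)^{\frac\beta{2\beta+\omega}}.
\]
\end{Proposition}

\subsection{Lower bounds}

There are supports on which the Markov property imposes no constraint at all.

\begin{Definition}
A set $\Lambda\subseteq\{0,\ldots,M-1\}^d$ is a \emph{connected code} for $G$ if, for any two distinct $\bu,\bu'\in\Lambda$, the set $\{v:u_v\neq u_v'\}$ induces a connected subgraph. For an integer $0\leq r<d$, we say that $G$ \emph{has connected codes of redundancy $r$} if there is such a code with $|\Lambda|\geq M^{d-r}$ for every sufficiently large prime $M$.
\end{Definition}

\begin{Theorem}\label{T:lower}
For all $d$ and $\beta>0$ there is a $Q_0=Q_0(d,\beta)$ such that, for $Q\geq Q_0$ and all sufficiently large $n$, the following holds.
\begin{compactitem}
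\item[(i)] For every graph, $R_n(\Fglob(G,\beta,Q))\gtrsim n^{-\beta/(2\beta+\omega)}$.
\item[(ii)] If $G$ is connected and has connected codes of redundancy $r$, then
\[
R_n\big(\Fglob(G,\beta,Q)\big)\gtrsim n^{-\frac{\beta+r}{\beta+d}}.
\]
\end{compactitem}
\end{Theorem}

Part (i) is the classical lower bound in dimension $\omega$. The densities in part (ii) have a small bump at each of a large number of codewords, and a constant fraction of these bumps receives no observation.

\section{Examples of graphical models}\label{S:examples}

In this section $Q\geq Q_0$. We call $\rho_n$ the minimax rate if $\rho_n\lesssim R_n(\Fglob)\leq R_n(\Floc)\lesssim\rho_n\log^2(n)$ for all large $n$. Combining Theorem \ref{T:upper}, inequality \eqref{eq.dimfree} and Theorem \ref{T:lower} (i) gives a simple criterion.

\begin{Corollary}
If $\chi^*\leq2+\omega/\beta$, then the minimax rate is $n^{-\beta/(2\beta+\omega)}$.
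\end{Corollary}

For any fixed graph, the condition holds for all sufficiently small $\beta$. Here are further cases.

\textbf{Lattices and other bipartite graphs:} A bipartite graph with at least one edge has $\omega=\chi^*=2$. The minimax rate is therefore $n^{-\beta/(2\beta+2)}$ for all $\beta>0$. This covers trees, nearest neighbor lattices of any dimension, and the layered graphs of restricted and deep Boltzmann machines.

\textbf{Perfect graphs and pixel neighborhoods:} If $G$ can be colored with $\omega$ colors, the clique rate is minimax whenever $\beta(\omega-2)\leq\omega$, and in particular for all $\beta\leq1$. This applies to perfect graphs. It also applies to the image model in which two pixels are adjacent if both coordinates differ by at most $t$. For an image of side length larger than $t$, we have $\omega=(t+1)^2$, and reducing the coordinates modulo $t+1$ gives a coloring.

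\textbf{Planar graphs:} Planar graphs can be colored with four colors, and with three if they contain no triangle. The clique rate is thus minimax for every planar graph if $\beta\leq3/2$.

\subsection{Complete multipartite graphs}\label{S:multipartite}

Split $d=qt$ variables into $q\geq2$ groups of size $t\geq2$ and join two vertices if they belong to different groups. The model says that the variables in each group are independent given all other groups. We have $\omega=\chi^*=q$ and $c=t-1$.

\begin{Theorem}\label{T:multipartite}
For this graph and every $\beta>0$, the minimax rate is
\[
\psi_n=n^{-\frac{\beta}{2\beta+q}}\vee n^{-\frac{\beta+t-1}{\beta+qt}}.
\]
\end{Theorem}

The second term is strictly larger if and only if $\beta^2-(t-1)(q-2)\beta+(t-1)q<0$. For eight groups of size two, for instance, the clique rate fails exactly for $2<\beta<4$. For any given $\beta>1$, it fails once $q$ is large enough. The range $\beta\leq1$ is therefore the largest one in which the clique rate holds for all perfect graphs.

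This example also shows that Theorem \ref{T:generate} is sharp. Let $S$ be the code from the proof of Theorem \ref{T:multipartite}, with alphabet size $m$. It is a Markov support with $\mu(S)=m^{-c}$, and each of its subsets is closed. For $\delta=m^{-c}/2$, one needs $|T|\geq m^{d-c}/2\asymp m^\omega\delta^{1-\chi^*}$.

\subsection{Triangle-free graphs}

A positive Markov density on a triangle-free graph is a product of bivariate functions. By Proposition \ref{P:positive}, it can be estimated with the rate $(\log(n)/n)^{\beta/(2\beta+2)}$. Without positivity, no exponent works for all such graphs.

\begin{Theorem}\label{T:trianglefree}
For all $\beta,\zeta>0$, there exists a triangle-free graph $G$ such that, for $Q\geq Q_0$ and all sufficiently large $n$,
\[
R_n\big(\Fglob(G,\beta,Q)\big)\geq n^{-\zeta}.
\]
\end{Theorem}

In particular, $\chi^*$ cannot be replaced in \eqref{eq.dimfree} by any function of $\omega$. The results above do not determine the minimax exponent for every individual graph. For a general graph, it remains open when the second term in \eqref{eq.rate} dominates.

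\section{Related literature}\label{S:lit}

Bos and Schmidt-Hieber \cite{BSH} derive rates for products of smooth clique potentials under a weighted squared loss, as an instance of their results for compositional densities. For strictly positive Lipschitz densities, Vandermeulen, Tai and Aragam \cite{VTA2} obtain the clique rate in $L^1$ up to logarithmic factors. Diffusion models attain it, again up to logarithmic factors, for smooth factorizable densities that are bounded away from zero \cite{Kwon,Fan}. Proposition \ref{P:positive} is a variant of these results and is included for contrast. Estimators for trees and forests, where the density has an explicit expression in terms of its bivariate marginals, are studied in \cite{Liu,GKW}.

The closest work is \cite{VTA1}, which treats Lipschitz Markov densities on arbitrary graphs without positivity. The rate there is $n^{-1/(2+s)}$ up to logarithmic factors, with $s$ the resilience. This is the number of rounds needed to delete the graph if one vertex may be removed from each connected component per round. The vertices removed in one round form an independent set, so $s\geq\chi^*\geq\omega$. The exponent in Theorem \ref{T:upper} is therefore at least as good for every graph. For the square lattice it is $1/4$, compared with an exponent of order $d^{-1/2}$.

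The first example of a Markov distribution that does not factorize is due to Moussouris \cite{Moussouris}. Geiger, Meek and Sturmfels \cite{GMS} characterize factorization on finite state spaces algebraically. Extensions of the Hammersley--Clifford theorem under combinatorial conditions on the support can be found in \cite{Chandgotia}. Theorem \ref{T:generate} makes no assumption on the support, and its conclusion is a bound on the number of parameters rather than a factorization.

Connected codes are related to storage codes, in which every symbol can be recovered from the symbols at the neighboring vertices \cite{Mazumdar,BargZemor}. That triangle-free graphs can carry storage codes of rate close to one follows from a low-rank matrix of Golovnev and Haviv \cite{GH}. We use their matrix as a building block. To obtain connected codes, which the global Markov property requires, we combine it with the unique neighbor argument for expander codes \cite{SS}. The estimator in Theorem \ref{T:upper} is a chained version of the minimum distance estimator of Yatracos \cite{Yatracos,DL}.

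\section{Proofs for Section \ref{S:main}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:generate}}

We use the weighted form of Shearer's projection inequality \cite{CGFS,Finner}. If weights $\alpha_J\geq0$ on the subsets $J\subseteq V$ satisfy $\sum_{J\ni v}\alpha_J=t$ for all $v$, then every non-empty $\Omega\subseteq[m]^d$ satisfies
\begin{equation}\label{eq.shearer}
|\Omega|^t\leq\prod_J\big|\{\bx_J:\bx\in\Omega\}\big|^{\alpha_J}.
\end{equation}
Call two grid points \emph{linked} if they agree outside some independent set. The \emph{pieces} of a set $S'\subseteq[m]^d$ are the connected components of $S'$ under this relation.

\begin{Lemma}\label{L:pieces}
The pieces $\Omega$ of any set $S'\subseteq[m]^d$ satisfy $\sum_\Omega\mu(\Omega)^{1-1/\chi^*}\leq1$.
\end{Lemma}

\begin{proof}
Choose weights as in \eqref{eq.frac} with $\sum_I\alpha_I=\chi^*$. Let $\Omega^I$ be the set of grid points that agree outside $I$ with some point of $\Omega$. The sets $V\setminus I$, with weights $\alpha_I$, cover each vertex with total weight $\chi^*-1$. Dividing \eqref{eq.shearer} by $m^{d(\chi^*-1)}$ gives $\mu(\Omega)^{\chi^*-1}\leq\prod_I\mu(\Omega^I)^{\alpha_I}$. By the inequality between the geometric and the arithmetic mean,
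\[
\mu(\Omega)^{1-1/\chi^*}\leq\sum_I\frac{\alpha_I}{\chi^*}\,\mu(\Omega^I).
\]
For fixed $I$, the sets $\Omega^I$ of different pieces are disjoint, since otherwise the pieces would contain linked points. Summing over $\Omega$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generate}]
We argue by induction on $d$ and may assume that $S\neq\varnothing$. The induction hypothesis is used only for vertices that have a neighbor, so the case $d=1$ is included.

\textbf{Step 1:} For each vertex $v$ we construct a set $T_v\subseteq S$ and subsets $A_v'(\bz)\subseteq A_v(\bz)$ with the following properties.
\begin{compactitem}
\item[(a)] $|T_v|$ is at most $m^\omega\delta^{1-\chi^*}$ times a constant depending on $d$.
\item[(b)] For each $\bz$ there is a $\bw_v(\bz)$ with $(a,\bz,\bw_v(\bz))\in\cl{T_v}$ for all $a\in A_v'(\bz)$.
\item[(c)] $\mu\{\bx\in S:x_v\notin A_v'(\bx_{N(v)})\}\leq\delta/(2d)$.
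\end{compactitem}
If $v$ has no neighbor, then $S=A_v\times B_v$. In this case take $A_v'=A_v$ and $T_v=A_v\times\{\bw\}$ for any $\bw\in B_v$.

Now suppose $N(v)\neq\varnothing$. Let $k=\lceil16d/\delta\rceil$ and draw $\bw^1,\ldots,\bw^k$ independently and uniformly from the grid of possible values of $\bw$. (If $v$ is adjacent to all other vertices, this grid is a single point.) Put
\[
b(\bz):=\mu\big(B_v(\bz)\big),\qquad J(\bz):=\{j:\bw^j\in B_v(\bz)\}.
\]
Call $\bz$ regular if $b(\bz)>0$ and $|J(\bz)|\geq kb(\bz)/2$. Chebyshev's inequality gives $b(\bz)\,\mathbb P(\bz\text{ is not regular})\leq4/k$ for each $\bz$. Averaging over $\bz$, we can therefore fix $\bw^1,\ldots,\bw^k$ such that
\begin{equation}\label{eq.irregular}
\mu\{\bx\in S:\bx_{N(v)}\text{ is not regular}\}\leq\frac4k\leq\frac{\delta}{4d}.
\end{equation}

Let $G_v$ be the subgraph induced by $N(v)$. Its cliques have at most $\omega-1$ vertices. Its fractional chromatic number is at most $\chi^*-1$, because the independent sets containing $v$ have total weight one and do not meet $N(v)$. For $a\in[m]$ and $j\in[k]$, consider the section
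\[
S^{a,j}:=\{\bz:(a,\bz,\bw^j)\in S\}.
\]
It is a Markov support for $G_v$, since sections of product sets are product sets. Moreover, every application of \eqref{eq.rule} for $G_v$ within this section is also an application of \eqref{eq.rule} for $G$.

Apply the induction hypothesis to each $S^{a,j}$ with $\delta'=\delta/(8d)$. Let $T_v$ be the union of the resulting sets, viewed as subsets of $S$. Up to a constant depending on $d$, its size is at most $mk\cdot m^{\omega-1}(\delta')^{2-\chi^*}$, which proves (a). The sets
\[
E^{a,j}:=\{\bz\in S^{a,j}:(a,\bz,\bw^j)\notin\cl{T_v}\}
\]
satisfy $\mu(E^{a,j})\leq\delta'$. Hence $e_j(\bz):=m^{-1}|\{a:\bz\in E^{a,j}\}|$ has average at most $\delta'$ over $\bz$.

For regular $\bz$, choose $j(\bz)\in J(\bz)$ minimizing $e_j(\bz)$ and set
\[
\bw_v(\bz):=\bw^{j(\bz)},\qquad A_v'(\bz):=\{a\in A_v(\bz):\bz\notin E^{a,j(\bz)}\}.
\]
For all other $\bz$, set $A_v'(\bz)=\varnothing$. If $a\in A_v(\bz)$ and $j\in J(\bz)$, then $\bz\in S^{a,j}$ by the product structure. This proves (b). For regular $\bz$, the discarded part $(A_v(\bz)\setminus A_v'(\bz))\times B_v(\bz)$ of the section has measure
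\[
b(\bz)\,e_{j(\bz)}(\bz)\leq\frac{b(\bz)}{|J(\bz)|}\sum_{j\in J(\bz)}e_j(\bz)\leq\frac2k\sum_{j=1}^ke_j(\bz).
\]
The average of the right hand side over $\bz$ is at most $2\delta'=\delta/(4d)$. Together with \eqref{eq.irregular}, this gives (c).

\textbf{Step 2:} Define
\[
S':=\{\bx\in S:x_v\in A_v'(\bx_{N(v)})\text{ for all }v\}.
\]
By (c), $\mu(S\setminus S')\leq\delta/2$. Let $D$ be a closed set containing all $T_v$. We claim that $D$ contains every piece of $S'$ that it meets.

Suppose that $\bx\in D\cap S'$ and $\bx'\in S'$ agree outside an independent set $I$. Replace $x_v$ by $x_v'$ for one $v\in I$ after the other. Since $I$ is independent, $\bz=\bx_{N(v)}=\bx'_{N(v)}$ is never changed. Assume that the current point $(x_v,\bz,\bw)$ lies in $D$. By (b), so do $(x_v,\bz,\bw_v(\bz))$ and $(x_v',\bz,\bw_v(\bz))$. Thus \eqref{eq.rule} gives $(x_v',\bz,\bw)\in D$. In the end we obtain $\bx'\in D$, and the claim follows.

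Put $\tau=(\delta/2)^{\chi^*}$. Let $T$ be the union of the sets $T_v$, together with one point from each piece of $S'$ with $\mu(\Omega)>\tau$. By Lemma \ref{L:pieces}, there are at most $\tau^{1/\chi^*-1}=(2/\delta)^{\chi^*-1}$ such pieces, so $T$ has the required size. These pieces are contained in $\cl T$. The other pieces have total measure at most
\[
\tau^{1/\chi^*}\sum_\Omega\mu(\Omega)^{1-1/\chi^*}\leq\frac\delta2 .
\]
Hence $\mu(S\setminus\cl T)\leq\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:upper}}

We first pass from grid values to functions. Let $K:=2^d\ell+1$. A \emph{block with spacing $h$} is a set $\mB=\by+h\{0,\ldots,K-1\}^d\subseteq[0,1]^d$. Write $\mB^+$ for the set of points in $[0,1]^d$ within $|\cdot|_\infty$-distance $h$ of the convex hull of $\mB$. A set $Z\subseteq\mB$ is \emph{unisolvent} if no non-zero polynomial of degree at most $\ell$ vanishes on $Z$. In this case, $P_Zu$ denotes the least squares polynomial of degree at most $\ell$ for the data $u:Z\to\mathbb R$.

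\begin{Lemma}\label{L:interp}
Let $\mB$ be a block with spacing $h$.
\begin{compactitem}
\item[(i)] If $\mB$ is the union of at most $2^d$ sets, then one of them is unisolvent.
\item[(ii)] There is a constant $C_0=C_0(d,\beta,Q)\geq1$ such that, for all $f\in\mH_d^\beta(Q)$, all unisolvent $Z\subseteq\mB$ and all $u:Z\to\mathbb R$,
\[
|f-P_Zu|\leq C_0\Big(h^\beta+\max_Z|f-u|\Big)\quad\text{on }\mB^+.
\]
\end{compactitem}
\end{Lemma}

\begin{proof}
If (i) fails, a product of at most $2^d$ non-zero polynomials of degree at most $\ell$ vanishes on $\mB$. This product is non-zero and has degree less than $K$, which is impossible on a product grid with $K$ points per axis.

For (ii), let $p$ be the Taylor polynomial of degree $\ell$ of $f$ at a point of $\mB$. Then $|f-p|\lesssim h^\beta$ on $\mB^+$ and $f-P_Zu=(f-p)+P_Z(p-u)$. Up to translation and scaling, there are only finitely many pairs $(\mB,Z)$. Thus $\sup_{\mB^+}|P_Z(p-u)|\lesssim\max_Z|p-u|$.
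\end{proof}

The next proposition approximates $f$ outside an exceptional set. Both the volume of this set and the size of $f$ on it are controlled.

\begin{Proposition}\label{P:approx}
Assume $\omega<d$, so that $c>0$. Let $0<\rho\leq1$ and $0<\eta\leq\rho^{\beta/c}$. There is a finite set $\mA(\rho,\eta)$ of non-negative measurable functions with
\[
\log|\mA(\rho,\eta)|\lesssim\eta^{-\omega/\beta}\rho^{1-\chi^*}\log(2/\eta)
\]
such that for each $f\in\Floc$ there exists $g\in\mA(\rho,\eta)$ with
\begin{compactitem}
\item[(i)] $|f-g|\leq\eta$ and $f>\eta/2$ on $\{g>0\}$,
\item[(ii)] $\vol\{f>\eta,\ g=0\}\leq\rho$,
\item[(iii)] $f\lesssim\rho^{\beta/c}$ on $\{g=0\}$.
\end{compactitem}
\end{Proposition}

\begin{proof}
Set $t=\eta/(8C_0)$, $M=\lceil t^{-1/\beta}\rceil$ and $m=KM$. Then $m\asymp M\asymp\eta^{-1/\beta}$ and $m^{-\beta}\leq t$. Partition $[0,1]^d$ into $M^d$ cells of side length $1/M$. The points of $[m]^d$ in a cell form a block $\mB$ with spacing $1/m$, and the cell is contained in $\mB^+$. Fix $f\in\Floc$ and let $S=\{\bx\in[m]^d:f(\bx)>0\}$.

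\textbf{Step 1:} We choose a generating set. By Lemma \ref{L:linear} and Theorem \ref{T:generate} with $\delta=\rho K^{-d}$, there is a $T_1\subseteq S$ with $|T_1|\lesssim M^\omega\rho^{1-\chi^*}$ such that $E:=S\setminus\cl{T_1}$ has at most $\rho M^d$ points.

Let $s=\lfloor M\rho^{1/c}\rfloor$, the usual integer part. The assumption on $\eta$ gives $M\rho^{1/c}\geq1$, so that $M\rho^{1/c}/2\leq s\leq M$. For $\theta\in(\mathbb Z/s\mathbb Z)^d$, let $T_2$ consist of those $\bx\in E$ for which $\{v:x_v\not\equiv\theta_v\bmod s\}$ is a clique. Here the coordinates are read as integers in $[m]$. If $\theta$ is uniformly distributed, a given point of $E$ belongs to $T_2$ with probability at most $2^ds^{-(d-\omega)}$. Since $d-\omega=c\chi^*$, we can fix $\theta$ with
\[
|T_2|\lesssim\rho M^d\big(M\rho^{1/c}\big)^{-(d-\omega)}=M^\omega\rho^{1-\chi^*}.
\]
Put $T=T_1\cup T_2$ and $D=\cl T\subseteq S$. We claim that
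\begin{equation}\label{eq.small}
f(\bx)\leq C_0\rho^{\beta/c}\quad\text{for all }\bx\in[m]^d\setminus D.
\end{equation}

Let $\bx$ be a grid point with $f(\bx)>C_0\rho^{\beta/c}$. The points $\by\equiv\theta\bmod s$ form a grid with spacing $h=s/m\leq\rho^{1/c}$ and at least $K$ points per axis. This grid contains a block $\mB$ with $\bx\in\mB^+$. For a clique $C$, the function $\by\mapsto f(\bx_C,\by_{V\setminus C})$ belongs to $\mH_d^\beta(Q)$ and exceeds $C_0h^\beta$ at $\by=\bx$. By Lemma \ref{L:interp} (ii) with $u=0$, its zero set in $\mB$ is not unisolvent. There are at most $2^d$ cliques, so by Lemma \ref{L:interp} (i) these zero sets do not cover $\mB$. Thus there is a $\by\in\mB$ with $(\bx_C,\by_{V\setminus C})\in S$ for all cliques $C$. Each of these points lies either in $\cl{T_1}$ or in $E$, and in the second case it lies in $T_2$. Lemma \ref{L:HC} gives $\bx\in D$, which proves \eqref{eq.small}.

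\textbf{Step 2:} We define $g$. On $D$, let $u$ be $f$ rounded down to a multiple of $t$. Call a cell with block $\mB$ resolved if $\mB\cap D$ is unisolvent. Set $\widetilde g=P_{\mB\cap D}u$ on each resolved cell and $\widetilde g=0$ on the other cells. Let $g=\widetilde g\,\mathbf 1(\widetilde g>3\eta/4)$.

On resolved cells, Lemma \ref{L:interp} (ii) gives $|f-\widetilde g|\leq2C_0t=\eta/4$. This proves (i). It also shows that $f\leq\eta\leq\rho^{\beta/c}$ at those points of a resolved cell where $g=0$.

On an unresolved cell, $\mB\setminus D$ is unisolvent by Lemma \ref{L:interp} (i). Part (ii) of that lemma with zero data yields
\[
f\leq\frac\eta8+C_0\max_{\mB\setminus D}f\quad\text{on the cell}.
\]
Together with \eqref{eq.small}, this proves (iii). The maximum is zero unless the cell contains a point of $S\setminus D\subseteq E$. Such cells have total volume at most $|E|M^{-d}\leq\rho$, and (ii) follows.

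\textbf{Step 3:} Let $\mA(\rho,\eta)$ be the set of all $g$ obtained in this way. Each $g$ is determined by $T$ and $u$. We have $|T|\leq k$ for an integer $k\asymp\eta^{-\omega/\beta}\rho^{1-\chi^*}$, so there are at most $(m^d+1)^k$ choices for $T$. Given $T$, the function $u$ is determined by the signs of
\[
\log f(\bx)-\log(jt),\qquad\bx\in\cl T,\quad 1\leq j\leq Q/t.
\]
By Lemma \ref{L:linear}, these are $p\leq m^dQ/t$ fixed affine functions of the vector $(\log f(\by))_{\by\in T}$. An arrangement of $p$ hyperplanes in dimension at most $k$ has at most $\sum_{i\leq k}2^i\binom pi\leq(2p+1)^k$ faces. This bounds the number of sign patterns, and $\log|\mA(\rho,\eta)|\lesssim k\log(2/\eta)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
If $\omega=d$, then $\psi_n=n^{-\beta/(2\beta+d)}$ is the classical rate for the full H\"older ball \cite{Yatracos}. Assume $\omega<d$ and set
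\[
\gamma:=\Big(2+\frac\omega\beta\Big)\vee\frac{\beta+d}{\beta+c},\qquad\eps:=\Big(\frac{\log^2n}{n}\Big)^{1/\gamma}\leq1.
\]
Since $\psi_n=n^{-1/\gamma}$ and $\gamma>2$, it suffices to bound the risk by a multiple of $\eps\log n$.

\textbf{Step 1:} We approximate $f$ by a chain of corrections. Let
\[
\rho_j=2^{-j},\qquad\eta_j=2^j\eps,\qquad q_j=\rho_j^{1+\beta/c},
\]
and let $L$ be the largest integer with $q_L\geq\eps$. Then $0\leq L\lesssim\log n$, and $\eta_j\leq\rho_j^{\beta/c}$ for $j\leq L$. For every $f\in\Floc$ and $0\leq j\leq L$, fix $g_j\in\mA_j:=\mA(\rho_j,\eta_j)$ as in Proposition \ref{P:approx}. Define
\[
U_j:=\{g_j>0,\ g_0=\ldots=g_{j-1}=0\},\qquad h_j:=\sum_{i=0}^jg_i\mathbf 1_{U_i}.
\]
For $j\geq1$, property (i) gives $U_j\subseteq\{f>\eta_{j-1},\ g_{j-1}=0\}$. Writing $P_f$ for the distribution with density $f$, properties (ii) and (iii) imply
\begin{equation}\label{eq.mass}
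\vol(U_j)\leq2\rho_j,\qquad P_f(U_j)\lesssim q_j.
\end{equation}
Both bounds are trivial for $j=0$.

Let $O$ be the set on which all $g_j$ vanish. By (iii) and the maximality of $L$, we have $f\lesssim\rho_L^{\beta/c}\lesssim\eta_L$ on $O$. By (ii), $\vol(O\cap\{f>\eta_j\})\leq\rho_j$ for all $j\leq L$. Splitting $O$ according to the size of $f$ gives $\int_Of\lesssim\eta_0+\sum_j\eta_j\rho_j$. As $\eta_j\rho_j=\eps$,
\begin{equation}\label{eq.bias}
\|f-h_L\|_1\leq\sum_{j=0}^L\eta_j\vol(U_j)+\int_Of\lesssim\eps\log n.
\end{equation}

\textbf{Step 2:} We bound the complexity $H_j:=\sum_{i=0}^j(\log|\mA_i|+\log n)$ of the first $j+1$ levels. The function
\[
\rho\mapsto\rho^{1+\beta/c}\,(\eps/\rho)^{-\omega/\beta}\,\rho^{1-\chi^*}
\]
is monotone on the interval $[\eps^{c/(\beta+c)},1]$, which contains $\rho_0,\ldots,\rho_L$. Its value at the right endpoint is $\eps^{-\omega/\beta}$. Using $\omega+c\chi^*=d$, its value at the left endpoint is $\eps^{2-(\beta+d)/(\beta+c)}$. Both are at most $\eps^{2-\gamma}$. Therefore $q_i(\log|\mA_i|+\log n)\lesssim\eps^{2-\gamma}\log n$. Since $q_j\leq q_i$ for $i\leq j$, we obtain $q_jH_j\lesssim\eps^{2-\gamma}\log^2n=n\eps^2$. With $q_j\geq\eps$, it follows that
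\begin{equation}\label{eq.complexity}
\sqrt{\frac{q_jH_j}{n}}+\frac{H_j}n\lesssim\eps,\qquad j=0,\ldots,L.
\end{equation}

\textbf{Step 3:} We define the estimator. For $f,f'\in\Floc$, mark the quantities belonging to $f'$ by a prime. Put $Y_j=\{h_j>h_j'\}$ and $Y_{-1}=\varnothing$. The sets $Y_j$ and $Y_{j-1}$ differ only within $U_j\cup U_j'$. Intersect each of $Y_j\setminus Y_{j-1}$ and $Y_{j-1}\setminus Y_j$ with $U_j$ and with its complement. This gives four sets, each contained in $U_j$ or in $U_j'$. Let $\mS_j$ be the collection of these sets over all pairs $(f,f')$. They depend only on $g_i,g_i'$ for $i\leq j$, so $|\mS_j|\leq4e^{2H_j}$.

With $\mathbb P_n$ the empirical distribution, define
\[
\Delta(f):=\max_{0\leq j\leq L}\ \max_{A\in\mS_j}\ \sqrt{\frac n{H_j}}\ \Big|\sqrt{\mathbb P_n(A)}-\sqrt{P_f(A)}\Big|.
\]
This criterion is continuous in $f$ with respect to the $L^1$-norm. Let $\wh f$ be the first element of a fixed $L^1$-dense sequence in $\Floc$ that satisfies $\Delta(\wh f)\leq\inf_{\Floc}\Delta+1$.

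\textbf{Step 4:} Let $f$ be the true density. Chernoff's bound for the binomial distribution, combined with the fact that the Kullback--Leibler divergence dominates the squared Hellinger distance, gives
\[
\mathbb P\Big(\big|\sqrt{\mathbb P_n(A)}-\sqrt{P_f(A)}\big|>x\Big)\leq2e^{-nx^2}.
\]
Hence $\mathbb P(\Delta(f)>2)\leq8\sum_je^{-2H_j}\leq8(L+1)n^{-2}$. Since the loss is at most two, this event contributes $O(\eps)$ to the risk.

Suppose $\Delta(f)\leq2$. Then $|\sqrt{P_f(A)}-\sqrt{P_{\wh f}(A)}|\leq5\sqrt{H_j/n}$ for all $A\in\mS_j$, and thus
\[
\big|P_f(A)-P_{\wh f}(A)\big|\leq10\sqrt{\big(P_f(A)\wedge P_{\wh f}(A)\big)\frac{H_j}n}+25\frac{H_j}n.
\]
Take $f'=\wh f$ and let $A$ be one of the four sets at level $j$. By \eqref{eq.mass}, applied to $f$ or to $\wh f$, the minimum is $\lesssim q_j$. By \eqref{eq.complexity}, the right hand side is then $\lesssim\eps$. Summing the increments $\mathbf 1_{Y_j}-\mathbf 1_{Y_{j-1}}$ gives
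\[
\big|P_f(Y_L)-P_{\wh f}(Y_L)\big|\lesssim\eps\log n.
\]
Finally, let $b=\|f-h_L\|_1+\|\wh f-h_L'\|_1$. Since $f$ and $\wh f$ are densities,
\[
\tfrac12\|f-\wh f\|_1=\int(f-\wh f)_+\leq\int_{Y_L}(h_L-h_L')+b\leq P_f(Y_L)-P_{\wh f}(Y_L)+2b.
\]
The result follows from \eqref{eq.bias}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:positive}]
For $\eta\leq1$, choose $t$ and $m$ as in the proof of Proposition \ref{P:approx}. A density in $\Fpos$ is positive on the whole grid. By Lemma \ref{L:HC}, the grid is generated by a fixed set $T$ of at most $2^dm^\omega$ points. Every cell is then resolved, so $\|f-\widetilde g\|_\infty\leq\eta/4$. The count in Step 3 of that proof shows that $\Fpos$ has an $\eta$-net in $L^1$ whose log-cardinality is $H\lesssim\eta^{-\omega/\beta}\log(2/\eta)$. The minimum distance estimator on such a net has risk $\lesssim\eta+\sqrt{(H+1)/n}$, see \cite{Yatracos} or \cite[Chapter 7]{DL}. Take $\eta=(\log(n)/n)^{\beta/(2\beta+\omega)}$.
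\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}

\begin{proof}[Proof of (i)]
Let $C$ be a clique of size $\omega$. Every density that depends only on $\bx_C$ is globally Markov. Let $\phi\neq0$ be a smooth function with compact support in $(0,1)^\omega$ and integral zero. For $M=\lceil n^{1/(2\beta+\omega)}\rceil$, consider the densities
\[
1+M^{-\beta}\sum_{\bu\in\{0,\ldots,M-1\}^\omega}\sigma_\bu\,\phi(M\bx_C-\bu),\qquad\sigma_\bu\in\{0,1\}.
\]
Their H\"older norms are bounded uniformly in $M$. Changing one $\sigma_\bu$ gives an $L^1$-distance of order $M^{-\beta-\omega}$ and a squared Hellinger distance $\lesssim M^{-2\beta-\omega}\leq1/n$. Assouad's lemma \cite[Chapter 15]{DL} yields a lower bound of order $M^{-\beta}$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Bertrand's postulate, there is a prime $M$ with $n\leq M^{\beta+d}\lesssim n$. For large $n$, there is a connected code $\Lambda$ with at least $M^{d-r}$ words. Let $k=\lfloor M^{d-r}/2\rfloor$ and choose $2k$ distinct codewords $\bu^{j,0},\bu^{j,1}$, $j\in[k]$. Let $\Phi$ be a smooth product density with compact support in $(0,1)^d$, and set
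\[
\Phi_\bu(\bx)=(2M)^d\,\Phi(2M\bx-\bu),\qquad\Phi_*(\bx)=2^d\,\Phi\big(2\bx-(1,\ldots,1)\big).
\]
The densities $\Phi_\bu$ have disjoint supports in $(0,1/2)^d$, while $\Phi_*$ is supported in $(1/2,1)^d$. With $a=M^{-\beta-d}$, define
\[
f_\sigma:=(1-ka)\,\Phi_*+a\sum_{j=1}^k\Phi_{\bu^{j,\sigma_j}},\qquad\sigma\in\{0,1\}^k.
\]
Since $ka\leq1$, these are densities. The bumps $a\Phi_\bu=2^dM^{-\beta}\Phi(2M\cdot-\bu)$ are supported in different cells, so $f_\sigma\in\mH_d^\beta(Q_0)$ for a suitable $Q_0=Q_0(d,\beta)$.

We verify the global Markov property. Regard $\Phi_*$ as belonging to an additional word $(*,\ldots,*)$. It differs from each codeword on all of $V$. As $G$ is connected, any two words of the enlarged code still differ on a connected set. Let $A,B$ be disjoint and not joined by an edge, and put $W=V\setminus(A\cup B)$. Fix $\bx_W$. All words that contribute to $f_\sigma(\bx_A,\bx_B,\bx_W)$ agree on $W$. Any two of them therefore differ only within $A$ or only within $B$. It follows that they all agree on $A$ or they all agree on $B$. Indeed, if two of them differ on $B$, then they agree on $A$, and a third word that differs from them on $A$ would have to agree with both on $B$. Each mixture component is a product density, so $f_\sigma(\bx_A,\bx_B,\bx_W)$ is a function of $\bx_A$ times a function of $\bx_B$. Hence $f_\sigma\in\Fglob$.

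Let $Z_j$ be the union of the supports of $\Phi_{\bu^{j,0}}$ and $\Phi_{\bu^{j,1}}$. Suppose that $\sigma$ and $\sigma'$ differ only at $j$. Then $\int_{Z_j}|f_\sigma-f_{\sigma'}|=2a$. The two distributions of the sample coincide on the event that no observation falls in $Z_j$. Since $a\leq1/n$, this event has probability $(1-a)^n\geq1/4$. For any estimator, the triangle inequality gives
\[
\mathbb E_{f_\sigma}\int_{Z_j}|\wh f-f_\sigma|+\mathbb E_{f_{\sigma'}}\int_{Z_j}|\wh f-f_{\sigma'}|\geq\frac a2.
\]
Averaging over $\sigma$ and summing over $j$, we obtain
\[
R_n(\Fglob)\geq\frac{ka}4\gtrsim M^{-\beta-r}\gtrsim n^{-\frac{\beta+r}{\beta+d}}.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{S:examples}}\label{S:proofsEx}

The codes in this section are linear subspaces of $\mathbb F_M^d$. Such a code is connected if the support $\{v:u_v\neq0\}$ of every non-zero codeword is connected.

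\begin{proof}[Proof of Theorem \ref{T:multipartite}]
Write $(i,j)$ for the $j$-th vertex in the $i$-th group. The code
\[
\Lambda=\Big\{\bu\in\mathbb F_M^d:\ \sum_{i=1}^qu_{(i,j)}=0\ \text{ for }j=1,\ldots,t-1\Big\}
\]
has $M^{d-(t-1)}$ words. If the support of a non-zero codeword meets two groups, it is connected. If it lies within the $i$-th group, the constraints force it to be the single vertex $(i,t)$. The graph thus has connected codes of redundancy $t-1=c$. Theorems \ref{T:upper} and \ref{T:lower} give the result.
\end{proof}

\subsection{Proof of Theorem \ref{T:trianglefree}}

The construction in the next lemma is that of Golovnev and Haviv \cite{GH}. We include the short proof.

\begin{Lemma}\label{L:kneser}
For every $\kappa>0$, there is a triangle-free graph $H$ on $k$ vertices with the following property. For all sufficiently large primes $M$, there is a subspace $\Lambda_H\subseteq\mathbb F_M^k$ of codimension at most $\kappa k$ such that, for each $\bu\in\Lambda_H$, every vertex in the support of $\bu$ has a neighbor in the support.
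\end{Lemma}

\begin{proof}
The vertices of $H$ are the subsets of $[6b]$ of size $3b$. Two of them are adjacent if they share fewer than $b$ elements. Three pairwise adjacent sets would have a union of more than $9b-3b=6b$ elements, so there is no triangle. Define the integer matrix
\[
\Gamma_{AB}:=\prod_{j=b}^{3b-1}\big(|A\cap B|-j\big).
\]
Its diagonal entries equal $(2b)!$, and $\Gamma_{AB}=0$ if $A\neq B$ are not adjacent. For a prime $M>2b$, let $\Lambda_H$ be the kernel of $\Gamma$ over $\mathbb F_M$. If $\bu\in\Lambda_H$ and $u_A\neq0$, then the equation $(\Gamma\bu)_A=0$ forces $u_B\neq0$ for some neighbor $B$ of $A$.

Each row of $\Gamma$ is a polynomial of degree $2b$ with integer coefficients in the indicator vector of $B$. It is therefore an integer combination of the functions $B\mapsto\mathbf 1(J\subseteq B)$ with $|J|\leq2b$. The rank of $\Gamma$ is thus at most $\sum_{i\leq2b}\binom{6b}i$. For large $b$, this is at most $\kappa\binom{6b}{3b}=\kappa k$.
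\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trianglefree}]
Fix $\kappa<1/5$ with $5\kappa/(1-5\kappa)<\zeta$, and take $H$ and $k$ from Lemma \ref{L:kneser}. Let $p=km$ for a large integer $m$, and put $a=e^{-3}k^{-2}$.

\textbf{Step 1:} We construct a random graph $G_0$ on $[p]$ as the union of five independent layers. Each of the first four layers consists of $m$ disjoint copies of $H$, placed on $[p]$ by a uniformly random bijection. The fifth layer contains each possible edge independently with probability $2/(a^2p)$. We show that for large $m$ the following three properties hold simultaneously with positive probability.
\begin{compactitem}
\item[(a)] Every non-empty set of at most $ap$ vertices meets one of the $4m$ copies of $H$ in exactly one vertex.
\item[(b)] Any two disjoint sets of more than $ap$ vertices are joined by an edge.
\item[(c)] The number of triangles is at most a constant $C_2$ depending only on $k$.
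\end{compactitem}

Property (a) is trivial for single vertices. A set of size $2\leq s\leq ap$ that violates it is, in each of the four layers, contained in $j=\lfloor s/2\rfloor$ copies. For one layer this has probability at most
\[
\binom mj\Big(\frac jm\Big)^s\leq e^j\Big(\frac jm\Big)^{s-j}\leq\Big(\frac{es}{2m}\Big)^{s/2}.
\]
Since $ap=m/(e^3k)$, the probability that (a) fails is at most
\[
\sum_{2\leq s\leq ap}\Big(\frac{ekm}s\Big)^s\Big(\frac{es}{2m}\Big)^{2s}=\sum_{2\leq s\leq ap}\Big(\frac{e^3ks}{4m}\Big)^s\leq\sum_{s\geq2}4^{-s}=\frac1{12}.
\]
The fifth layer alone shows that (b) fails with probability at most $4^pe^{-2p}$, which tends to zero.

For (c), fix three vertices. A given layer contains $i\in\{1,2,3\}$ prescribed edges among them with probability $O(p^{-i})$, where the constant depends on $k$. For $i=3$ and the first four layers this probability is zero, because $H$ has no triangle. By independence of the layers, the three vertices form a triangle with probability $O(p^{-3})$. The expected number of triangles is thus bounded. By Markov's inequality, (c) holds with probability at least $1/2$ for a suitable $C_2$.

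\textbf{Step 2:} Fix $G_0$ with properties (a)--(c). Delete one vertex from each triangle to obtain a triangle-free graph $G_1$. For a large prime $M$, let $\Lambda\subseteq\mathbb F_M^p$ consist of the vectors that vanish on the deleted vertices and whose restriction to each of the $4m$ copies of $H$ lies in $\Lambda_H$. For large $m$,
\[
\dim\Lambda\geq p-4\kappa p-C_2\geq(1-5\kappa)p.
\]

Let $\bu\in\Lambda$ be non-zero and let $A$ be a connected component of its support. If a copy of $H$ contains a vertex $v\in A$, then by Lemma \ref{L:kneser} it also contains a neighbor of $v$ in the support. This neighbor belongs to $A$. No copy therefore meets $A$ in exactly one vertex, and (a) gives $|A|>ap$. By (b), the support cannot have two such components, so it is connected.

Also by (b), only one connected component $G$ of $G_1$ has more than $ap$ vertices. It does not depend on $M$, and it contains the support of every codeword. Its number of vertices $d$ satisfies $(1-5\kappa)p\leq d\leq p$. Thus $G$ is connected, triangle-free, and has connected codes of redundancy
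\[
r=d-\lceil(1-5\kappa)p\rceil\leq5\kappa p.
\]
If $m$ is large enough, then
\[
\frac{\beta+r}{\beta+d}\leq\frac{\beta+5\kappa p}{(1-5\kappa)p}<\zeta,
\]
and Theorem \ref{T:lower} (ii) completes the proof.
\end{proof}

\end{document}
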